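\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Zero surgery and the Kakimizu complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nontrivial knot in $S^3$. We prove that two minimal genus Seifert surfaces for $K$ are isotopic if and only if they are isotopic after being capped off in the zero surgery. In fact, capping off embeds the Kakimizu complex of $K$ isometrically in that of the zero surgery. The same holds for every null-homologous knot in an L-space whose zero surgery is irreducible.

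We also show that the embedding need not be onto. There are two knots in $S^3$ with the same zero surgery, one with infinitely many minimal genus Seifert surfaces and the other with finitely many.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Zero surgery on a null-homologous knot $K\subset Y$ produces a closed three-manifold $Y_0$, in which every Seifert surface $F$ extends to a closed surface $\wh F$. A basic problem is to decide how much of the topology of $F$ survives in $\wh F$. In an arbitrary $Y$ even the minimality of the genus can be lost. The situation is better when $Y$ is an \emph{L-space}, that is, a rational homology sphere with $\dim\wh{HF}(Y)=|H_1(Y)|$. Examples are $S^3$, the lens spaces and the Poincar\'e sphere.

\subsection{Seifert surfaces in the zero surgery}

For a nontrivial knot in $S^3$, Gabai proved that the zero surgery is irreducible, that $\wh F$ has minimal genus whenever $F$ does, and that the zero surgery fibers over the circle only if the knot is fibered \cite[Corollaries~8.3 and~8.19]{Ga3}. Ozsv\'ath and Szab\'o found a Floer theoretic counterpart: in genus at least two, the top knot Floer group is isomorphic to the top Heegaard Floer group of the zero surgery \cite[Corollary~4.5]{OS1}. This comparison was applied to fibered zero surgeries in \cite{Ni1}, and in genus one in \cite{AN}. Ni and Vafaee extended the statements on genus and fiberedness to all knots in L-spaces \cite[Theorems~1.5 and~1.6]{NV}.

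A knot that is not fibered may have many minimal genus Seifert surfaces, even infinitely many \cite{Ei}. The results above concern one surface at a time, and they leave the following question unanswered.

\begin{question}\label{q:main}
Does capping off give a bijection between the isotopy classes of minimal genus Seifert surfaces for $K$ and the isotopy classes of minimal genus surfaces generating $H_2(Y_0)$?
\end{question}

We have not found the question stated in print. To our knowledge neither injectivity nor surjectivity has been decided before, even in $S^3$. We settle both. Injectivity is not formal, since an isotopy in $Y_0$ is free to cross the core of the surgery, and it fails for knots in general homology spheres (Remark~\ref{rmk:example}).

\begin{thm}\label{thm:S3}
Let $F$ and $F'$ be minimal genus Seifert surfaces for a nontrivial knot $K\subset S^3$. Then $F$ and $F'$ are isotopic in the exterior of $K$ if and only if $\wh F$ and $\wh F'$ are isotopic in $S^3_0(K)$.
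\end{thm}

The isotopy classes of minimal genus Seifert surfaces are the vertices of the \emph{Kakimizu complex} $\MS(K)$, whose edges record disjointness \cite{Ka}. There is a similar complex $\MS(Y_0)$ for the zero surgery; see Definition~\ref{def:MS}. Since $S^3_0(K)$ is irreducible, Theorem~\ref{thm:S3} is a special case of our main result.

\begin{thm}\label{thm:main}
Let $K$ be a null-homologous knot in an L-space $Y$, and suppose that $Y_0$ is irreducible. Then $F\mapsto\wh F$ induces an isometric embedding $\MS(K)\to\MS(Y_0)$. That is,
\[
d\big([\wh F],[\wh F']\big)=d\big([F],[F']\big)
\]
for all minimal genus Seifert surfaces $F$ and $F'$.
\end{thm}

In particular, two minimal genus Seifert surfaces can be made disjoint in the knot exterior as soon as they can be made disjoint in $Y_0$. The main step is a relative version of the theorem on fibered zero surgeries.

\begin{prop}\label{prop:product}
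Let $K$ be a null-homologous knot of positive genus in an L-space $Y$, with irreducible exterior. Let $F$ and $F'$ be disjoint minimal genus Seifert surfaces, and let $N$ be one of the two pieces into which they cut the exterior. If the corresponding piece of $Y_0$ is a product $\wh F\times[0,1]$, then $N$ is a product $F\times[0,1]$.
\end{prop}

When $F'$ is a parallel copy of $F$, this says that $K$ is fibered if $Y_0$ is fibered with fiber $\wh F$. In general, the dual knot crosses the product piece of $Y_0$ in an arc, and we must show that the arc is unknotted. We replace it with a vertical arc. This gives a second knot with the same zero surgery, in a rational homology sphere that need not be an L-space. The top Floer group of $Y_0$ bounds the top knot Floer group of the second knot from below, and it has the same dimension as that of $K$. We then conclude by the multiplicativity of sutured Floer homology, which Juh\'asz used to bound the number of disjoint Seifert surfaces \cite{Ju2}.

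\subsection{Knots with the same zero surgery}

Osoinach constructed infinitely many knots in $S^3$ with a common zero surgery \cite{Os}. On the other hand, some genus one knots are determined by their zero surgeries \cite{BS,MS}. The argument of \cite{MS} begins by recognizing the capped off Seifert surface in the surgered manifold. By Theorem~\ref{thm:main}, the Kakimizu complexes of all knots with a given zero surgery lie in a single complex. A closed, irreducible, atoroidal manifold contains only finitely many incompressible surfaces of each genus \cite{JO}, so we obtain the following.

\begin{cor}\label{cor:bound}
Let $Z$ be the zero surgery on a nontrivial knot in $S^3$. If $\MS(Z)$ is a point, then every knot with zero surgery $Z$ has a unique minimal genus Seifert surface. If $Z$ is atoroidal, then the number of minimal genus Seifert surfaces of these knots is bounded in terms of $Z$ alone.
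\end{cor}

The zero surgery does not, however, determine the Kakimizu complex, and the surjectivity in Question~\ref{q:main} fails.

\begin{thm}\label{thm:friends}
Let $J$ be a two-bridge knot that is not fibered, and let $K_0$ be the connected sum of $J$ with its mirror image. There is a knot $K_1\subset S^3$ with $S^3_0(K_1)\cong S^3_0(K_0)$ such that $\MS(K_1)$ is finite, while $\MS(K_0)$ is infinite. Hence infinitely many minimal genus surfaces in $S^3_0(K_1)$ are not isotopic to capped off Seifert surfaces for $K_1$.
\end{thm}

Taking $J=5_2$ gives such a pair in genus two.

\subsection{Notation}
Floer homology groups have coefficients in $\F=\Z/2$ unless others are displayed. From now on $Y$ is a rational homology sphere and $K\subset Y$ is an oriented null-homologous knot of genus $g\ge1$, with exterior $M$. Seifert surfaces are connected and properly embedded in $M$, and their isotopies may move the boundary within $\partial M$. We write $Y_0=M\cup\nu(K^*)$, where $K^*$ is the dual knot, so that $\wh F$ is the union of $F$ and a meridian disk of $\nu(K^*)$. The infinite cyclic covers of $M$ and $Y_0$ are $\wt M$ and $\wt Y_0$. A lift of $F$ or $\wh F$ separates the cover into a part \emph{above} it and a part \emph{below} it, and $t$ is the generating deck transformation that moves upward.

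\subsection{Organization}
Section~\ref{sec:background} collects the results that we quote. Proposition~\ref{prop:product} is proved in Section~\ref{sec:product}, Theorem~\ref{thm:main} in Section~\ref{sec:distance}, and Theorem~\ref{thm:friends} in Section~\ref{sec:friends}. We close with some questions.

\section{Background}\label{sec:background}

\subsection{Kakimizu complexes}

\begin{defn}\label{def:MS}
The vertices of $\MS(K)$ are the isotopy classes of genus $g$ Seifert surfaces for $K$. The vertices of $\MS(Y_0)$ are the isotopy classes of connected oriented surfaces of least genus in the class $[\wh F]\in H_2(Y_0)$. In both cases, two distinct vertices span an edge if they have disjoint representatives, and the complex is the flag complex of the resulting graph. We write $d$ for the distance in this graph.
\end{defn}

We refer to \cite{Ka,PS} for the general theory. The next theorem is due to Gabai \cite{Ga3} for $S^3$ and to Ni and Vafaee \cite[Theorem~1.6]{NV} for L-spaces.

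\begin{thm}\label{thm:norm}
If $Y$ is an L-space and $F$ has minimal genus, then $\wh F$ minimizes the Thurston norm in its homology class.
\end{thm}

Suppose in addition that $Y_0$ is irreducible. Then $M$ is irreducible, and $\wh F$ is incompressible and of least genus. So capping off defines a simplicial map $\MS(K)\to\MS(Y_0)$, which cannot increase distances.

\subsection{Sutured Floer homology}
Cutting $M$ along a Seifert surface $F$ gives a balanced sutured manifold $M_F$ with a single suture. A second Seifert surface, disjoint from $F$ and of the same genus, cuts $M_F$ into balanced sutured manifolds $N_1$ and $N_2$. If $M$ is irreducible and $F$ has minimal genus, then $M_F$, $N_1$ and $N_2$ are all taut.

\begin{thm}[{\cite[Theorems~1.4, 1.5, 9.7 and Proposition~8.6]{Ju1}; see also \cite{Ni1}}]\label{thm:SFH}\

\begin{itemize}
\item[(a)] If $F$ has genus $g$, then $SFH(M_F)\cong\wh{HFK}(Y,K,g)$.
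\item[(b)] If $M_F$ is taut, then $SFH(M_F)\cong SFH(N_1)\otimes SFH(N_2)$.
\item[(c)] A taut balanced sutured manifold has $\dim SFH\ge1$. If it is not a product, then $\dim SFH\ge2$.
\end{itemize}
\end{thm}

Here $\wh{HFK}(Y,K,g)$ is summed over all Spin$^c$ structures on $Y$.

\subsection{Heegaard Floer homology of the zero surgery}
Fix $\mathfrak t\in\mathrm{Spin}^c(Y)$ and $s\ge0$. Let $C=CFK^\infty(Y,K,\mathfrak t)$, and put
\[
A_s=C\{i\ge0\text{ or }j\ge s\},\qquad B=C\{i\ge0\}=CF^+(Y,\mathfrak t).
\]
There are $U$-equivariant chain maps $v_s,h_s\colon A_s\to B$. The first is the projection and has degree $0$. The second has degree $-2s$. Let $\mathfrak t_s\in\mathrm{Spin}^c(Y_0)$ agree with $\mathfrak t$ over $M$ and satisfy $\langle c_1(\mathfrak t_s),[\wh F]\rangle=2s$. Let $\Lambda=\F((T))$, regarded as a system of twisted coefficients by letting a generator of $H^1(Y_0)$ act as $T$.

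\begin{thm}[{\cite[Section~4.8]{OS2}; see \cite{Ni2} for general $Y$}]\label{thm:cone}
For $s>0$, the group $HF^+(Y_0,\mathfrak t_s)$ is the homology of the mapping cone of $v_s+h_s$. The group $HF^+(Y_0,\mathfrak t_0;\Lambda)$ is the homology of the mapping cone of
\[
v_0+Th_0\colon A_0\otimes\Lambda\to B\otimes\Lambda.
\]
\end{thm}

We define
\[
\rho_g(Y_0)=
\begin{cases}
\sum_{\mathfrak t}\dim_\F HF^+(Y_0,\mathfrak t_{g-1}) & \text{if } g\ge2,\\[2pt]
\sum_{\mathfrak t}\dim_\Lambda HF^+(Y_0,\mathfrak t_0;\Lambda) & \text{if } g=1.
\end{cases}
\]
The sum runs over all Spin$^c$ structures on $Y_0$ whose first Chern class evaluates to $2g-2$ on $[\wh F]$. So $\rho_g(Y_0)$ depends on $g$, $Y_0$ and $[\wh F]$, but not on the knot.

\subsection{Parallel surfaces}
Let $S$ and $S'$ be transverse surfaces in a three-manifold, and let $P$ be a compact connected surface with $\partial P\ne\emptyset$. A \emph{product region} between $S$ and $S'$ is an embedded copy $V$ of $P\times[0,1]$, with $\{x\}\times[0,1]$ collapsed to a point for each $x\in\partial P$, such that
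\[
P_0=P\times\{0\}\subset S,\qquad P_1=P\times\{1\}\subset S',
\]
and $V$ fills one of the four quadrants along each curve of $\partial P$. We allow other parts of $S$ and $S'$ to meet $V$.

\begin{thm}\label{thm:wald}
Let $S$ and $S'$ be closed, connected, orientable, incompressible surfaces of positive genus in a compact, orientable, irreducible three-manifold.
\begin{itemize}
\item[(a)] If $S$ and $S'$ are disjoint and isotopic, then they cobound a product.
\item[(b)] Suppose that $S$ and $S'$ meet transversely in a nonempty collection of essential curves, and that $S'$ can be isotoped off $S$. Then there is a product region between them.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] a connected incompressible surface in $P\times[0,1]$ whose boundary is nonempty and lies in $P\times\{0\}$ is parallel into $P\times\{0\}$.
\end{itemize}
\end{thm}

Parts (a) and (c) are \cite[Corollary~5.5 and Proposition~3.1]{Wa}. Part (b) is a consequence of \cite[Proposition~5.4]{Wa}; see \cite[Proposition~4.8]{Sa}.

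\section{Products in the zero surgery}\label{sec:product}

We first compare the top Floer groups of $K$ and $Y_0$. The equality in the following lemma is known for $g\ge2$ \cite[Corollary~4.5]{OS1}, \cite[Proposition~5.5]{NV}; see \cite{AN} for genus one. We use the same leading term argument, and we include it because we also need the inequality outside L-spaces.

\begin{lemma}\label{lem:compare}
Let $K$ be a knot in a rational homology sphere $Y$ that bounds a Seifert surface of genus $g\ge1$. Then
\[
\rho_g(Y_0)\le\dim\wh{HFK}(Y,K,g),
\]
with equality if $Y$ is an L-space.
\end{lemma}

\begin{proof}
Fix $\mathfrak t$ and put $s=g-1$. Write $v,h\colon\mathcal A\to\mathcal B$ for the maps that $v_s$ and $h_s$ induce on homology. The spaces $\mathcal A$ and $\mathcal B$ are graded, bounded below, and finite dimensional in each degree.

The chain map $v_s$ is onto, with kernel $C\{i<0,\ j\ge g-1\}$. The homology of $C\{(i,j)\}$ is $\wh{HFK}(Y,K,\mathfrak t,j-i)$, which vanishes for $j-i>g$. So only $(i,j)=(-1,g-1)$ contributes to the homology of this kernel, and
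\begin{equation}\label{eq:conev}
\dim\ker v+\dim\operatorname{coker}v=\dim\wh{HFK}(Y,K,\mathfrak t,g).
\end{equation}
In particular, $v$ is an isomorphism in high degrees. If $Y$ is an L-space, then $U$ acts surjectively on $\mathcal B$, and it follows that $v$ is onto.

Suppose that $g\ge2$, so that $h$ lowers degree. The top degree term of an element of $\ker(v+h)$ lies in $\ker v$. Hence $\dim\ker(v+h)\le\dim\ker v$. If $\mathcal C$ is a graded complement of the image of $v$, then induction on the degree gives $\mathcal B=\operatorname{im}(v+h)+\mathcal C$. Hence $\dim\operatorname{coker}(v+h)\le\dim\operatorname{coker}v$. If $v$ is onto, choose a graded right inverse $\sigma$. Then $v+h=v(1+\sigma h)$, and $1+\sigma h$ is invertible because $\sigma h$ lowers degree. In this case both inequalities are equalities.

Suppose that $g=1$, so that $v+Th$ preserves degree. In each degree, its rank over $\Lambda$ is at least the rank of $v$ over $\F$, and the ranks agree if $v$ is onto. So the same conclusions hold for the kernel and cokernel of $v+Th$.

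The lemma now follows from Theorem~\ref{thm:cone} and \eqref{eq:conev}, after summing over $\mathfrak t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Write $N_1=N$, and let $N_2$ be the other piece of $M$. Let $\wh N_1$ and $\wh N_2$ be the corresponding pieces of $Y_0$. By Theorem~\ref{thm:SFH}(a),(b) and the equality in Lemma~\ref{lem:compare},
\begin{equation}\label{eq:first}
\rho_g(Y_0)=\dim SFH(N_1)\cdot\dim SFH(N_2).
\end{equation}

The knot $K^*$ meets $\wh N_1$ in an arc from $\wh F$ to $\wh F'$. Choose the product structure on $\wh N_1$ so that the endpoints of this arc lie on one vertical segment. Replace the arc by that segment, and call the resulting knot $L^*\subset Y_0$. Its exterior $M'$ is cut by $F$ and $F'$ into $N_2$ and a product $F\times[0,1]$.

Let $Y'$ be the filling of $M'$ along a slope that meets $\partial F$ once, and let $L\subset Y'$ be the core of the filling. Since $\partial F$ is null-homologous in $M'$, we have $H_1(M')\cong H_1(Y_0)$. This group has rank one, and the filling slope has infinite order in it. So $Y'$ is a rational homology sphere. The knot $L$ bounds the genus $g$ surface $F$, its zero surgery is $Y_0$, and the sutured manifold $M'_F$ is homeomorphic to $N_2$. Applying Lemma~\ref{lem:compare} and Theorem~\ref{thm:SFH}(a) to $L$, we get
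\begin{equation}\label{eq:second}
\rho_g(Y_0)\le\dim\wh{HFK}(Y',L,g)=\dim SFH(N_2).
\end{equation}

Since $N_2$ is taut, $SFH(N_2)\ne0$. Thus \eqref{eq:first} and \eqref{eq:second} give $\dim SFH(N_1)\le1$. As $N_1$ is taut, it is a product by Theorem~\ref{thm:SFH}(c).
\end{proof}

\begin{rmk}\label{rmk:example}
The L-space hypothesis cannot simply be dropped. Let $Z$ be the zero surgery on a trefoil, which is a torus bundle. Tie two nontrivial local knots in a section, and choose two fibers that separate the local knots from each other and meet the resulting knot once each. An integral surgery on this knot is a homology sphere, in which the dual knot bounds the two punctured fibers. Neither region between these genus one Seifert surfaces is a product, so they are not isotopic \cite[Corollary~5.5]{Wa}. Both cap off to fibers of $Z$.
\end{rmk}

\section{Capping off preserves distance}\label{sec:distance}

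Throughout this section, $Y$ is an L-space and $Y_0$ is irreducible. We consider pairs of minimal genus Seifert surfaces $F$ and $F'$ that are transverse and have disjoint boundaries. We cap them off with disjoint meridian disks $D$ and $D'$, so that $\wh F\cap\wh F'=F\cap F'$. Let $s(F,F')$ be the number of lifts of $F$ that meet a fixed lift of $F'$ in $\wt M$. It equals the corresponding number for $\wh F$ and $\wh F'$ in $\wt Y_0$.

We will bound the distance in $\MS(K)$ from above, and the distance in $\MS(Y_0)$ from below, by the same number $s(F,F')+1$. The upper bound is Kakimizu's \cite{Ka}; see also \cite{PS}. We recall a proof, since our knots need not lie in $S^3$.

\begin{lemma}\label{lem:upper}
We have $d([F],[F'])\le s(F,F')+1$.
\end{lemma}

\begin{proof}
We induct on $s=s(F,F')$. If $s=0$, the surfaces are disjoint. Otherwise, innermost disk isotopies make all the curves of $F\cap F'$ essential in both surfaces without increasing $s$. So we may assume that they are essential.

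Number the lifts $F_j=t^jF_0$ of $F$ so that a lift $\wt F'$ meets exactly $F_1,\dots,F_s$. Let $S^+$ be the frontier of the set of points above both $F_s$ and $\wt F'$, and let $S^-$ be the frontier of the set of points below both. Each of $S^\pm$ has one boundary component and has no sphere or disk components. Also,
\[
\chi(S^+)+\chi(S^-)=2\chi(F).
\]
The surface $S^-$ embeds in a large finite cyclic cover of $M$, where it is homologous to a lift of $F$. That lift is norm minimizing, because the Thurston norm is multiplicative under finite covers \cite[Corollary~6.13]{Ga1}. Hence $\chi(S^-)\le\chi(F)$, and so $\chi(S^+)\ge\chi(F)$.

Push $S^+$ slightly upward and discard its closed components. The result lies strictly between $F_s$ and $F_{s+1}$. It therefore projects to a minimal genus Seifert surface $F''$ disjoint from $F$. For $k\ge0$, the translate $t^kS^+$ lies above $\wt F'$. For $k\le-s$, it runs along $F_{s+k}$ and $t^k\wt F'$, both of which miss $\wt F'$. So $s(F'',F')\le s-1$, and the induction hypothesis applies to $F''$ and $F'$.
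\end{proof}

We say that $F$ and $F'$ are in \emph{minimal position} if the number of curves in $F\cap F'$ is the least possible among such pairs in their isotopy classes. The next lemma is where Proposition~\ref{prop:product} enters.

\begin{lemma}\label{lem:noregion}
Suppose that $F$ and $F'$ are in minimal position. Then there is no product region $V\subset Y_0$ between $\wh F$ and $\wh F'$ with $V\cap\wh F'=P_1$. Moreover, every curve of $F\cap F'$ is essential in both $\wh F$ and $\wh F'$.
\end{lemma}

\begin{proof}
Suppose that $V$ exists. The disks $D$ and $D'$ cut $\nu(K^*)$ into two balls, and the interior of each ball lies inside or outside $V$. If $D'\not\subset P_1$, then $D'$ misses $V$, so both balls miss $V$. If $D'\subset P_1$, then exactly one of the balls lies in $V$, and so $D\subset P_0$.

A thin regular neighborhood of $\wh F'\cup V$ is a product $\wh F'\times[-1,1]$. Let $\Sigma$ be its boundary component on the side of $V$. In both cases $\Sigma$ meets $\nu(K^*)$ in a single meridian disk, which is adjacent to $D'$ in the first case and to $D$ in the second. So $\Sigma=\wh F''$ for a genus $g$ Seifert surface $F''$ disjoint from $F'$. The surfaces $\wh F''$ and $\wh F'$ cobound a product in $Y_0$. By Proposition~\ref{prop:product}, $F''$ is isotopic to $F'$ in $M$.

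The curves of $F\cap F''$ correspond to the curves of $F\cap F'$ that do not lie in $P_1$. Since $\partial P\ne\emptyset$, there are fewer of them. This contradicts minimal position.

For the last statement, recall that $\wh F$ and $\wh F'$ are incompressible. So a curve of intersection bounds a disk in one of them if and only if it bounds a disk in the other. Suppose that there is such a curve, and choose one bounding an innermost disk $P_0\subset\wh F$. Let $P_1\subset\wh F'$ be the disk with the same boundary. The sphere $P_0\cup P_1$ bounds a ball $V$. The surface $\wh F'\setminus P_1$ is connected and misses this sphere. It cannot lie in $V$, since $\wh F'$ is homologically nontrivial. So $V$ is a product region with $V\cap\wh F'=P_1$, which we have just excluded.
\end{proof}

\begin{lemma}\label{lem:lifts}
Suppose that $F$ and $F'$ are in minimal position. If a lift of $\wh F$ and a lift of $\wh F'$ intersect, then they cannot be isotoped to be disjoint in $\wt Y_0$.
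\end{lemma}

\begin{proof}
Suppose that they can. The isotopy takes place between two distant lifts of $\wh F$, which cobound a compact irreducible manifold. By Lemma~\ref{lem:noregion}, all the curves of intersection are essential. So Theorem~\ref{thm:wald}(b) gives a product region between the two lifts.

Among all product regions between a lift of $\wh F$ and a lift of $\wh F'$, choose $V$ minimal under inclusion. Suppose that some lift of $\wh F'$ meets $V$ in a component $Q\ne P_1$. Then $Q$ is incompressible, because the curves of intersection are essential. It is not closed, because $V$ is a handlebody. Its boundary lies in $P_0$, because the preimage of $\wh F'$ is embedded. By Theorem~\ref{thm:wald}(c), $Q$ cuts off a smaller product region, which is a contradiction. The same argument applies to the lifts of $\wh F$.

Thus $V$ meets the preimage of $\wh F$ only in $P_0$, and the preimage of $\wh F'$ only in $P_1$. It lies between two consecutive lifts of $\wh F$ and touches just one of them, so it projects injectively to $Y_0$. Its image contradicts Lemma~\ref{lem:noregion}.
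\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ and $F'$ represent distinct vertices of $\MS(K)$, and put them in minimal position. Write $s=s(F,F')$. We claim that
\begin{equation}\label{eq:lower}
d([\wh F],[\wh F'])\ge s+1.
\end{equation}

If $s=0$, then $F$ and $F'$ are disjoint. Were $\wh F$ and $\wh F'$ isotopic, they would cobound a product by Theorem~\ref{thm:wald}(a). Then $F$ and $F'$ would be isotopic by Proposition~\ref{prop:product}. So \eqref{eq:lower} holds in this case.

Now let $s\ge1$, and suppose that $d([\wh F],[\wh F'])\le s$. Inserting parallel copies if necessary, we find connected surfaces
\[
\wh F=\Sigma_0,\ \Sigma_1,\ \dots,\ \Sigma_s
\]
in the class $[\wh F]$, with consecutive surfaces disjoint and with $\Sigma_s$ isotopic to $\wh F'$. Choose lifts so that $\wt\Sigma_i$ lies strictly between $\wt\Sigma_{i-1}$ and $t\wt\Sigma_{i-1}$ for each $i$. Then $\wt\Sigma_s$ lies strictly between $\wt\Sigma_0$ and $t^s\wt\Sigma_0$, so it meets at most $s-1$ lifts of $\wh F$. On the other hand, $\wt\Sigma_s$ is isotopic to a lift of $\wh F'$, and that lift meets $s$ lifts of $\wh F$. It can therefore be isotoped off one of these, contrary to Lemma~\ref{lem:lifts}. This proves \eqref{eq:lower}.

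Capping off does not increase distances. Together with \eqref{eq:lower} and Lemma~\ref{lem:upper}, this gives
\[
s+1\le d([\wh F],[\wh F'])\le d([F],[F'])\le s+1.\qedhere
\]
\end{proof}

\section{Knots with the same zero surgery and different Kakimizu complexes}\label{sec:friends}

We now prove Theorem~\ref{thm:friends}. Let $J$ be a two-bridge knot that is not fibered. It is hyperbolic, and it has finitely many minimal genus Seifert surfaces up to isotopy \cite{HT}. Let $E$ be its exterior, and let
\[
Z=E\cup_{\partial E}\overline E
\]
be the double of $E$. A bar will denote the mirror copy of an object in $E$.

Let $\tau\subset E$ be the upper tunnel of $J$, that is, the straight arc joining the two upper bridges. Call its endpoints $p$ and $q$. We take $p$ as the basepoint, and we let $\mu,\lambda\subset\partial E$ be a meridian and a longitude through $p$. Put $G=\pi_1(E)$. Closing up $\tau$ with a path in $\partial E$ gives an element $a\in G$, and we choose the path so that $a$ is null-homologous. The meridians of the upper bridges are $\mu$ and $a\mu a^{-1}$, and they generate $G$. It follows that the commutator subgroup $G'$ is generated by the elements
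\[
a_j=\mu^ja\mu^{-j},\qquad j\in\Z.
\]
Since $G$ is not abelian, no $a_j$ lies in $\langle\lambda\rangle$.

The second knot comes from Osoinach's annulus twist \cite{Os}. We need to keep track of the homotopy class of its dual.

\begin{lemma}\label{lem:construct}
There is a knot $K_1\subset S^3$ with $S^3_0(K_1)\cong Z\cong S^3_0(K_0)$ whose dual knot represents the conjugacy class of $\mu a\bar a^{-1}$ in $\pi_1(Z)$.
\end{lemma}

\begin{proof}
Attaching a two-handle to $E$ along $\mu$ gives a ball $B$. Surgery on $\mu\subset Z$, with the framing given by $\partial E$, produces the double of $B$, which is $S^3$. The dual knot is the double of the cocore of the handle, which is $K_0$. Since $H_1(Z)=\Z$, we have $Z=S^3_0(K_0)$.

Thicken $\tau$ to a narrow band $\tau\times[-1,1]\subset E$ whose two ends run along $J$. One end crosses $\mu$ once, at $p$, and the other misses $\mu$. Put $\tau_\pm=\tau\times\{\pm1\}$.

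We claim that $\tau_+\cup\tau_-$ is a trivial tangle in $B$. Delete from $J$ the short arc between the endpoints of $\tau_+$ and $\tau_-$ near $p$. The ball $B$ is the exterior of what remains of $J$. Adjoin $\tau_\pm$ to this remainder and identify their endpoints near $q$. This gives a bouquet of two circles, each passing once along a lower bridge, and our tangle is the complement of a small ball about its vertex. The part of the bouquet above the bridge sphere is an unknotted tree with four ends. So the small ball can be expanded to the upper half of the bridge decomposition. What is left is the trivial tangle of lower bridges, as claimed.

The double of the band is an annulus $A\subset Z$ that meets $\mu$ once. Its boundary components $c_\pm$ are the doubles of $\tau_\pm$. By the claim, they form an unlink in the double of $B$. The framings given by $A$ are invariant under the reflection of this double, so they are the zero framings. Hence, for either sign $\varepsilon=\pm1$, surgery on $\mu$ together with $(\varepsilon,-\varepsilon)$--surgery on $c_+\cup c_-$ yields $S^3$.

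On the other hand, twisting along $A$ identifies the result of $(\varepsilon,-\varepsilon)$--surgery on $c_+\cup c_-\subset Z$ with $Z$. It carries $\mu$ to a knot $\beta$ that makes one detour around the core of $A$ at $p$. This core represents $a\bar a^{-1}$, so for one choice of $\varepsilon$ the knot $\beta$ represents $\mu a\bar a^{-1}$. We have shown that $\beta$ has an $S^3$ surgery, and we let $K_1$ be the dual knot.
\end{proof}

Choose representatives, with boundary $\lambda$, for the finitely many minimal genus Seifert surfaces of $J$. Let $\theta\colon Z\to Z$ be the Dehn twist along the torus $\partial E$ in the direction of $\mu$, supported in a collar in $\overline E$. We choose its sign so that $\theta^{-1}$ acts as the identity on $G$ and as $x\mapsto\mu x\mu^{-1}$ on $\overline G$.

\begin{lemma}\label{lem:classify}
Every vertex of $\MS(Z)$ is represented by $\theta^m(F\cup\overline{F'})$ for some $m\in\Z$ and two of the chosen Seifert surfaces $F$ and $F'$.
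\end{lemma}

\begin{proof}
Let $\Sigma$ represent a vertex. By Theorem~\ref{thm:norm} it has genus $g(K_0)=2g(J)$, and it is incompressible. Isotope it to meet $\partial E$ minimally. Since $E$ has no essential disks or annuli, every component of $\Sigma\cap E$ and $\Sigma\cap\overline E$ has negative Euler characteristic.

Each of these two surfaces represents a generator of the relative second homology of its side. So each has $-\chi\ge2g(J)-1$. As $-\chi(\Sigma)=4g(J)-2$, both are norm minimizing. They are then connected, because one component of each is homologically nontrivial and already accounts for the whole norm.

The curves $\Sigma\cap\partial E$ are $k$ parallel longitudes, for some odd $k$. Capping off $\Sigma\cap E$ in $S^3_0(J)$ gives a surface of genus $g(J)-(k-1)/2$ that generates the second homology. By Gabai's theorem \cite[Corollary~8.3]{Ga3}, $k=1$.

So both halves of $\Sigma$ are minimal genus Seifert surfaces. Outside a collar of $\partial E$, we may isotope them to chosen representatives. What remains in the collar is an incompressible annulus between two copies of $\lambda$. Relative to its boundary, it is isotopic to the image of the vertical annulus under a power of $\theta$.
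\end{proof}

\begin{lemma}\label{lem:crossing}
Fix $F$ and $F'$ as above. For all but finitely many $m$, the class $\mu a\bar a^{-1}$ is not freely homotopic to a loop that meets $\theta^m(F\cup\overline{F'})$ transversely in one point.
\end{lemma}

\begin{proof}
The infinite cyclic cover of $Z$ is the union of those of $E$ and $\overline E$ along an open annulus. Its fundamental group is therefore
\[
\Pi=G'*_{\langle\lambda\rangle}\overline{G'}.
\]
Put $\Sigma=F\cup\overline{F'}$, and consider the lift of $\Sigma$ through the basepoint. Let $\Pi_+$ and $\Pi_-$ be the fundamental groups of the parts above and below it. Then
\[
\Pi_\pm=G_\pm*_{\langle\lambda\rangle}\overline G_\pm,
\]
where $G_\pm\subset G'$ are the groups of the parts above and below the lift of $F$, and $\overline G_\pm\subset\overline{G'}$ are defined in the same way using $\overline{F'}$. We orient $\mu$ upward. Then $\mu^{\pm1}G_\pm\mu^{\mp1}\subset G_\pm$. Also, for each $x\in\Pi$ and all large $n$, we have $\mu^{\pm n}x\mu^{\mp n}\in\Pi_\pm$.

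We first show that there is a constant $C$ such that
\begin{equation}\label{eq:escape}
a_{-j}\notin G_+,\quad a_j\notin G_-,\quad \bar a_{-j}\notin\overline G_+,\quad \bar a_j\notin\overline G_-\qquad\text{for all }j\ge C.
\end{equation}
If $a_{-j}\in G_+$ for arbitrarily large $j$, then $G_+$ contains every $a_j$, and so $G_+=G'$. Since $G'=G_-*_{\pi_1(F)}G_+$, we get $G_-=\pi_1(F)$. So $\pi_1(F)$ maps isomorphically to the fundamental group of $E$ cut along $F$. This cut manifold is then a product \cite[Theorem~10.2]{He}, contrary to the assumption that $J$ is not fibered. The other three statements are proved in the same way.

Now suppose that $\mu a\bar a^{-1}$ is homotopic to a loop meeting $\theta^m(\Sigma)$ once. Applying $\theta^{-m}$, we see that $w=\mu a\bar a_m^{-1}$ is conjugate to an element $w'$ represented by a loop that meets $\Sigma$ only at the basepoint. Write $w'=hwh^{-1}$. After multiplying $h$ on the right by a power of $w$, we may assume that $h\in\Pi$. For $n\ge0$ we have
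\[
(w')^n\mu^{-n}\in\Pi_+,\qquad (w')^{-n}\mu^n\in\Pi_-.
\]
Put $c_j=a_j\bar a_{j+m}^{-1}$. Then
\[
w^n=c_1\cdots c_n\,\mu^n,\qquad w^{-n}=(c_{1-n}\cdots c_0)^{-1}\mu^{-n}.
\]
For large $n$, it follows that $hc_1\cdots c_n\in\Pi_+$ and $c_{1-n}\cdots c_0h^{-1}\in\Pi_-$. Multiplying these, we obtain
\begin{equation}\label{eq:word}
\prod_{j=1-n}^{n}a_j\bar a_{j+m}^{-1}\ \in\ \Pi_-\cdot\Pi_+.
\end{equation}
The left side is a reduced word in the amalgam $\Pi$.

Consider any element of $\Pi_-\cdot\Pi_+$. Write its two factors as reduced words in $\Pi_-$ and $\Pi_+$, and cancel where they meet. The result is a reduced word consisting of letters in $G_-\cup\overline G_-$, then at most one merged letter, and then letters in $G_+\cup\overline G_+$. The letters of a reduced word are determined up to multiplication by $\langle\lambda\rangle$ on both sides, and all four subgroups contain $\lambda$. Hence, in the word \eqref{eq:word}, no letter outside $G_-\cup\overline G_-$ can precede a letter outside $G_+\cup\overline G_+$.

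If $m>2C$, then $\bar a_{m-C-1}^{-1}$ precedes $a_{-C}$ in \eqref{eq:word}. If $m<-2C$, then $a_C$ precedes $\bar a_{C+m}^{-1}$. By \eqref{eq:escape}, both are impossible. So $|m|\le2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:friends}]
Let $K_1$ be the knot of Lemma~\ref{lem:construct}. Every capped off Seifert surface for $K_1$ meets the dual knot once. By Lemmas~\ref{lem:classify} and~\ref{lem:crossing}, the image of $\MS(K_1)$ in $\MS(Z)$ is therefore finite. By Theorem~\ref{thm:S3}, $\MS(K_1)$ itself is finite.

The knot $K_0$ is a sum of two knots that are not fibered, so $\MS(K_0)$ is infinite by a theorem of Eisner \cite{Ei}; see also \cite{Ka}. Applying Theorem~\ref{thm:S3} to $K_0$, we see that $\MS(Z)$ is infinite. All but finitely many of its vertices lie outside the image of $\MS(K_1)$.
\end{proof}

\section{Directions for future research}

\subsection{The image of the embedding}
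A vertex of $\MS(Y_0)$ comes from a Seifert surface exactly when $K^*$ can be isotoped to meet it once. The obstruction in Section~\ref{sec:friends} uses only the homotopy class of $K^*$.

\begin{question}
Let $K\subset S^3$ be nontrivial, and let $\Sigma$ represent a vertex of $\MS(S^3_0(K))$. If $K^*$ is homotopic to a loop meeting $\Sigma$ once, is $\Sigma$ isotopic to a capped off Seifert surface?
\end{question}

If so, then Theorem~\ref{thm:main} would determine $\MS(K)$ from the zero surgery and the homotopy class of the meridian. The knots of Theorem~\ref{thm:friends} have genus at least two, and their zero surgeries are toroidal. We do not know whether capping off is onto for knots of genus one, or for knots with hyperbolic zero surgery.

\subsection{Other knots in L-spaces}
Proposition~\ref{prop:product} does not require $Y_0$ to be irreducible, but the argument of Section~\ref{sec:distance} does. We have also assumed throughout that $K$ is null-homologous, whereas Theorem~\ref{thm:norm} holds for rational Seifert surfaces as well \cite{NV}.

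\begin{question}
Let $K$ be any knot in an L-space, with irreducible exterior. Do non-isotopic minimal genus rational Seifert surfaces remain non-isotopic after filling along their boundary slope?
\end{question}

\end{document}
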